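\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title{Prime skew power series rings via Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Jones and Woods proved that the bounded skew power series ring $R^+[[x;\sigma,\delta]]$ over a suitable filtered prime ring $R$ is prime, provided that $R$ has characteristic $p$, $\delta$ is inner, and no positive power of $\sigma$ is inner on a certain completion of $Q(R)$. We give a short, self-contained proof, based on the substitution $x\mapsto x+z$ and Goldie's theorem. It works in every characteristic, does not need $\delta$ to be inner, and only needs $\sigma$ itself to be outer on $Q(R)$.
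\end{abstract}

\tableofcontents

\section{Introduction and motivation}

Suppose that the ring $R$ is complete with respect to a filtration $w$, and carries a commuting skew derivation $(\sigma,\delta)$ compatible with $w$ (Definition \ref{defn: skew}). We study the \emph{bounded skew power series ring}
$$R^+[[x;\sigma,\delta]]=\Big\{\sum_{i\geq 0}f_ix^i : f_i\in R,\ \inf_i w(f_i)>-\infty\Big\},$$
in which $xr=\sigma(r)x+\delta(r)$ for $r\in R$. If $w$ takes no negative values, this is the ring $R[[x;\sigma,\delta]]$ of all skew power series, a construction that goes back to \cite{venjakob,SchVen06}.

When $R$ is prime, a comparison of highest terms shows that $R[x;\sigma,\delta]$ is prime. A power series has no highest term, and once $\delta\neq 0$, the lowest term of a product is not determined by the lowest terms of its factors. This makes it much harder to decide whether $R^+[[x;\sigma,\delta]]$ is prime. The purpose of this paper is to give an elementary proof of the criterion of Jones and Woods \cite[Theorem E]{JW3}.

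\subsection{Iwasawa algebras and earlier work}

The motivating examples are Iwasawa algebras. If $G$ is a compact $p$-adic Lie group with a closed normal subgroup $H$ such that $G/H\cong\mathbb{Z}_p$, then the completed group ring $kG$, for $k=\mathbb{F}_p$ or $\mathbb{Z}_p$, has the form $kH[[x;\sigma,\sigma-\id]]$ \cite[\S 4]{SchVen06}. In this setting one wants to know whether $G$-invariant primes of $kH$ generate primes of $kG$.

Letzter \cite[Theorem 3.17]{letzter} proved a lying-over theorem for skew power series rings, and asked whether such a ring is $\sigma$-prime when its coefficient ring is $(\sigma,\delta)$-prime \cite[3.19]{letzter}. Jones and Woods showed in \cite{JW1} that certain large subrings are prime. For $\delta$ inner and in characteristic $p$, they then treated the whole ring: in \cite{JW3} when $\sigma$ has infinite order modulo inner automorphisms, and in \cite{JW4}, under further hypotheses, when this order is finite.

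The proof in \cite{JW3} runs as follows. One passes to a semisimple completion $Q$ of the Goldie ring of quotients $Q(R)$, using the noncommutative valuation theory of \cite{ardakov}. Compatibility is lost in the process, so a more general theory is needed to define $Q^+[[x;\sigma,\delta]]$. The ideals of a subring of series in $x^{p^m}$ are then controlled using \cite[Theorem C]{JW2}. This information is carried up a tower of crossed products, and finally back down to $R$. Our proof uses none of these steps.

\subsection{The filtration assumptions}\label{subsec: assumptions}

Our standing hypothesis is the following.
\begin{equation}\tag{H}\label{H}
\parbox{.82\textwidth}{$R$ is a prime ring, $w:R\to\mathbb{Z}\cup\{\infty\}$ is a complete filtration with $\gr_w(R)$ Noetherian, and $(\sigma,\delta)$ is a commuting skew derivation on $R$ compatible with $w$.}
\end{equation}
The condition (filt) of \cite{JW3} makes the same demands on $(R,w)$, and two more: $R$ must be a $\mathbb{Z}_p$-algebra, and $\gr_w(R)$ must be a finite module over a central graded subring which has a non-nilpotent element of non-zero degree.

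These extra conditions serve to construct a certain ring filtration on $Q(R)$. The completion is denoted $\widehat{Q}$, and $(\sigma,\delta)$ is extended to it by continuity. A \emph{$\sigma$-standard completion} of $Q(R)$ is a ring $Q=\widehat{Q}/N$, where $N$ is the intersection of a $\sigma$-orbit of maximal ideals, and $\sigma$ acts on it by the induced automorphism \cite[\S 4.5]{JW3}. We need $\widehat{Q}$ and $Q$ only because they occur in the statement of Theorem \ref{letter: JW}.

\subsection{Main results}

A ring is \emph{$\sigma$-prime} if any two non-zero $\sigma$-invariant ideals have non-zero product. Our first step gives the conclusion sought by Letzter, under the hypothesis \eqref{H}.

\begin{letterthm}[Theorem \ref{thm: sigma-prime}]\label{letter: sigma-prime}
Under \eqref{H}, the ring $R^+[[x;\sigma,\delta]]$ is $\sigma$-prime.
\end{letterthm}

The second step identifies the only way in which this ring can fail to be prime.

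\begin{letterthm}[Theorem \ref{thm: obstruction}]\label{letter: obstruction}
Assume \eqref{H}. If $R^+[[x;\sigma,\delta]]$ is not prime, then there is a unit $c\in Q(R)$ such that $\sigma(q)=c^{-1}qc$ for all $q\in Q(R)$, and $\delta(c)=1$.
\end{letterthm}

An inner automorphism of $Q(R)$ stays inner after completion, so the theorem of Jones and Woods follows at once.

\begin{letterthm}[Theorem \ref{thm: JW}]\label{letter: JW}
Let $(R,w)$ satisfy (filt) and have characteristic $p$, and let $(\sigma,\delta)$ be a commuting skew derivation compatible with $w$. Suppose that $\delta(r)=tr-\sigma(r)t$ for some $t$ in $Q(R)$, or more generally in $\widehat{Q}$. If $Q$ is a $\sigma$-standard completion of $Q(R)$ on which no positive power of $\sigma$ is inner, then $R^+[[x;\sigma,\delta]]$ is prime.
\end{letterthm}

Theorem \ref{letter: obstruction} also covers the case $\delta=\sigma-\id$ in every characteristic, and contains \cite[Theorem C]{JW4}: see Corollary \ref{cor: fixed t}. Its exceptional case does occur (Example \ref{ex: not prime}). We neither use nor reprove the results on simple rings that form an intermediate stage of \cite{JW3}.

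\subsection{The method}

Write $S=R^+[[x;\sigma,\delta]]$, and adjoin a variable $z$ with $zx=xz$ and $zr=\sigma(r)z$. Then $x+z$ satisfies the same relations over $R$ as $x$ does, so $f(x)\mapsto f(x+z)$ is a ring homomorphism $S\to S[[z;\sigma]]$. It remains injective modulo a suitable $\sigma$-prime ideal of $S$. Lowest terms in $z$ \emph{do} multiply, and this proves Theorem \ref{letter: sigma-prime}. If $S$ is not prime, then $\sigma$ moves the central idempotents of $Q(S)$, which forces $d/dx$ to be an inner skew derivation. The element that defines it is the $c$ of Theorem \ref{letter: obstruction}.

Several ingredients have precedents. The Taylor coefficients are the classical Hasse derivatives (see \cite[\S 27]{matsumura}), and form a higher skew derivation of the kind studied by Haynal \cite{haynal}. Theorem \ref{letter: sigma-prime} adapts the principle that higher derivations preserve associated primes, due in the commutative case to Seidenberg \cite{seidenberg}. Ardakov \cite{ardakov} uses related divided power operators to control ideals of Iwasawa algebras. The idempotent calculation in Proposition \ref{propn: c} is that of Cauchon and Robson \cite[Lemma 1.4]{CR}; it is applied to $\delta$ in \cite{JW3}, and to $d/dx$ here. The last paragraph of that proof is a variant of \cite[Proposition 4.5.2]{JW3}.

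\section{Preliminaries}

\subsection{Filtrations and skew derivations}

All rings have an identity, and Noetherian means left and right Noetherian. A \emph{filtration} on $R$ is a function $w:R\to\mathbb{Z}\cup\{\infty\}$ such that $w(r-s)\geq\min\{w(r),w(s)\}$, $w(rs)\geq w(r)+w(s)$, $w(1)=0$, and $w(r)=\infty$ exactly when $r=0$. We write $\gr_w(R)$ for the associated graded ring, and $\gr(r)$ for the principal symbol of $r$.

\begin{defn}\label{defn: skew}
A \emph{skew derivation} on $R$ consists of an automorphism $\sigma$ and an additive map $\delta$ with $\delta(rs)=\delta(r)s+\sigma(r)\delta(s)$. It is \emph{commuting} if $\sigma\delta=\delta\sigma$. It is \emph{compatible} with $w$ if $w(\sigma(r)-r)>w(r)$ and $w(\delta(r))>w(r)$ whenever $r\neq 0$.
\end{defn}

Compatibility implies that $\sigma$ preserves $w$ and acts trivially on $\gr_w(R)$. A \emph{$\sigma$-ideal} is a two-sided ideal $I$ with $\sigma(I)=I$.

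\subsection{Noetherian rings}\label{subsec: noetherian}

Apart from the construction and universal property of $R[x;\sigma,\delta]$, we use only the following textbook facts about a Noetherian ring $A$.
\begin{enumerate}[label=(N\arabic*)]
\item The ordinary power series ring $A[[x]]$ is Noetherian \cite[Theorem 1.4.5]{MR}.
\item (Goldie's theorem \cite[\S\S 2.1, 2.3]{MR}.) If $A$ is semiprime, then inverting its regular elements gives a semisimple artinian ring $Q(A)\supseteq A$, every element of which is both a left and a right fraction. A ring homomorphism defined on $A$ which sends regular elements to units extends uniquely to $Q(A)$. The ring $Q(A)$ is simple if and only if $A$ is prime, and in this case every non-zero ideal of $A$ contains a regular element.
\end{enumerate}

\subsection{Bounded skew power series rings}\label{subsec: bounded}

\textbf{From now on we assume \eqref{H},} and write $S=R^+[[x;\sigma,\delta]]$. For completeness, we recall why $S$ is a ring. For $f\in S$, let $f_i$ be the coefficient of $x^i$, and put $v(f)=\inf_i w(f_i)$. The product is defined by the formula that holds in $R[x;\sigma,\delta]$:
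\begin{equation}\label{eqn: product}
(fg)_k=\sum_{j=0}^k\sum_{i\geq j}\binom{i}{j}f_i\,\sigma^j\delta^{i-j}(g_{k-j}).
\end{equation}
The $(i,j)$-term has value at least $v(f)+v(g)+i-j$. Hence the sum converges, and $v(fg)\geq v(f)+v(g)$.

We say that a sequence in $S$ has \emph{limit} $f$ if $v$ is bounded below on the sequence and, for each $i$, its $x^i$-coefficients converge to $f_i$. Multiplication respects limits in both variables at once: the terms of \eqref{eqn: product} with $i$ large are uniformly small, and each of the finitely many other terms converges. Every series is the limit of its truncations, so the ring axioms pass from $R[x;\sigma,\delta]$ to $S$.

By \eqref{eqn: product}, left multiplication by $r\in R$ acts coefficientwise, and right multiplication by $x$ shifts the coefficients. Applying $\sigma$ coefficientwise gives an automorphism of $S$ which fixes $x$, and we denote it by $\sigma$ too.

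\begin{lem}\label{lem: noetherian}
The rings $R$ and $S$ are Noetherian.
\end{lem}

\begin{proof}
Write $\gr_w(R)=A=\bigoplus_d A_d$. The function $v$ is a complete filtration on $S$. In $\gr_v(S)$, only the terms of \eqref{eqn: product} with $i=j$ survive, and $\sigma$ acts trivially. So $\gr_v(S)$ is the subring $\bigoplus_d A_d[[x]]$ of the ordinary power series ring $A[[x]]$.

Let $L$ be a left ideal of $S$. By (N1), there are non-zero $h_1,\dots,h_s\in L$ whose symbols generate the left ideal $A[[x]]\,\gr(L)$. If $f\in L$ has $v(f)=d$, write $\gr(f)=\sum a_i\,\gr(h_i)$ with $a_i\in A[[x]]$. Replacing each coefficient of $a_i$ by its component of degree $d-v(h_i)$ preserves this equation. Lifting, we obtain $b_i\in S$ with
$$v(b_i)\geq d-v(h_i)\qquad\text{and}\qquad v\Big(f-\sum b_ih_i\Big)>d.$$
Repeating this with the remainder and using completeness gives $f\in\sum Sh_i$. Right ideals are treated symmetrically. The same lifting argument, with $A$ in place of $A[[x]]$, applies to $R$.
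\end{proof}

\section{Taylor expansion of skew power series}

\subsection{Hasse derivatives}

For $n\geq 0$, define an additive map $\partial_n:S\to S$ by
$$\partial_n(f)=\sum_{i\geq n}\binom{i}{n}f_ix^{i-n}.$$
These maps respect limits, and it is immediate that
\begin{equation}\label{eqn: iterative}
\partial_0=\id,\qquad \partial_n\sigma=\sigma\partial_n,\qquad \partial_m\partial_n=\binom{m+n}{m}\partial_{m+n}.
\end{equation}
Let $S[[z;\sigma]]$ be the ring of all formal series $\sum s_nz^n$ with $s_n\in S$, where $zs=\sigma(s)z$.

\begin{lem}\label{lem: taylor}
The map $\Phi:S\to S[[z;\sigma]]$ given by $\Phi(f)=\sum_n\partial_n(f)z^n$ is a ring homomorphism. That is,
\begin{equation}\label{eqn: leibniz}
\partial_n(fg)=\sum_{i+j=n}\partial_i(f)\,\sigma^i(\partial_j(g)).
\end{equation}
Moreover, the coefficients of any $f\in S$ can be recovered as the limits
\begin{equation}\label{eqn: recover}
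f_m=\sum_{n\geq m}\binom{n}{m}\partial_n(f)(-x)^{n-m}.
\end{equation}
\end{lem}

\begin{proof}
For $r\in R$ we have $(x+z)r=\sigma(r)(x+z)+\delta(r)$. So there is a ring homomorphism $R[x;\sigma,\delta]\to S[[z;\sigma]]$ which fixes $R$ and sends $x$ to $x+z$. Since $z$ commutes with $x$, the binomial theorem shows that it agrees with $\Phi$. This proves \eqref{eqn: leibniz} for polynomials, and the general case follows by taking limits.

Each term on the right of \eqref{eqn: recover} has value at least $v(f)$. Only the terms with $n\leq m+k$ contribute to the coefficient of $x^k$, and they give
$$\sum_{n=m}^{m+k}(-1)^{n-m}\binom{n}{m}\binom{m+k}{n}f_{m+k}=\binom{m+k}{m}\sum_{j=0}^{k}(-1)^j\binom{k}{j}f_{m+k}.$$
This is $f_m$ if $k=0$, and is $0$ otherwise.
\end{proof}

\subsection{Products of \texorpdfstring{$\sigma$}{sigma}-ideals}

\begin{thm}\label{thm: sigma-prime}
The ring $S$ is $\sigma$-prime.
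\end{thm}

\begin{proof}
By Lemma \ref{lem: noetherian}, we may choose a non-zero $\sigma$-ideal $J$ whose left annihilator $P=\{f\in S: fJ=0\}$ is maximal among the left annihilators of non-zero $\sigma$-ideals. Then $P$ is a $\sigma$-ideal, and it has the following two properties.

\begin{enumerate}[label=(\alph*)]
\item \emph{If $K,K'$ are $\sigma$-ideals with $KK'\subseteq P$, then $K\subseteq P$ or $K'\subseteq P$.}

Indeed, if $K'\not\subseteq P$, then $K'J$ is a non-zero $\sigma$-ideal whose left annihilator contains $P+K$. By maximality, $K\subseteq P$.

\item \emph{If $\partial_n(f)\in P$ for all $n\geq 0$, then $f=0$.}

Indeed, $P$ is closed under limits because it is an annihilator, so \eqref{eqn: recover} gives $f_m\in P$ for every $m$. Choose $g\in J$ with a non-zero coefficient $g_i$. Then $f_mRg=0$, so $f_mRg_i=0$, and hence $f_m=0$ because $R$ is prime.
\end{enumerate}

Now let $I$ be a non-zero $\sigma$-ideal. By (b), there is a least $m$ with $\partial_m(I)\not\subseteq P$. For $f\in I$ and $s\in S$, equation \eqref{eqn: leibniz} gives
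$$\partial_m(sf)\equiv s\,\partial_m(f),\qquad \partial_m(fs)\equiv\partial_m(f)\,\sigma^m(s)\pmod P.$$
So $K=\partial_m(I)+P$ is a $\sigma$-ideal, not contained in $P$. Given a second non-zero $\sigma$-ideal $I'$, define $n$ and $K'=\partial_n(I')+P$ in the same way. For $f\in I$ and $f'\in I'$ we have
$$\partial_{m+n}(ff')\equiv\partial_m(f)\,\sigma^m(\partial_n(f'))\pmod P.$$
If $II'$ were zero, this would give $KK'=K\sigma^m(K')\subseteq P$, contradicting (a).
\end{proof}

\section{Prime skew power series rings}

\subsection{Passing to the ring of quotients}\label{subsec: quotients}

The largest nilpotent ideal of the Noetherian ring $S$ is a $\sigma$-ideal, so it is zero by Theorem \ref{thm: sigma-prime}. Hence the semisimple artinian ring $B=Q(S)$ exists, and $\sigma$ extends to it.

If $a$ is a regular element of $R$, then left multiplication by $a$ is injective on $S$, and therefore on $B$. As $B$ is artinian, $a$ is a unit of $B$. So we may regard $Q(R)$ as a subring of $B$.

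\begin{lem}\label{lem: extend}
The maps $\partial_n$ extend to additive maps $B\to B$ satisfying \eqref{eqn: iterative} and \eqref{eqn: leibniz}.
\end{lem}

\begin{proof}
If $s\in S$ is regular, then $\Phi(s)$ is a unit of $B[[z;\sigma]]$, since its constant term $s$ is a unit of $B$. So $\Phi$ extends to a ring homomorphism $B\to B[[z;\sigma]]$. Its coefficients define maps $\partial_n$ satisfying \eqref{eqn: leibniz}.

Each identity in \eqref{eqn: iterative} asserts that two ring homomorphisms on $B$ are equal, and so may be checked on $S$. This is clear for the first two. For the third, take commuting variables $z_1,z_2$ with $z_ib=\sigma(b)z_i$, and compare the homomorphisms $B\to B[[z_1,z_2;\sigma]]$ given by
\[
b\mapsto\sum_{m,n}\partial_m\partial_n(b)z_1^mz_2^n\qquad\text{and}\qquad b\mapsto\sum_n\partial_n(b)(z_1+z_2)^n.\qedhere
\]
\end{proof}

We call an element $c\in B$ \emph{constant} if $\partial_n(c)=0$ for all $n\geq 1$.

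\begin{lem}\label{lem: constants}
If $c\in B$ is constant, then $ca\in R$ for some non-zero $a\in R$.
\end{lem}

\begin{proof}
Write $c=gf^{-1}=s^{-1}s'$ with $f,g,s,s'\in S$. Applying \eqref{eqn: leibniz} to $g=cf$ gives $\partial_n(g)=c\,\partial_n(f)$. So $s\,\partial_n(g)=s'\,\partial_n(f)$ in $S$ for all $n$, and \eqref{eqn: recover} now shows that $sg_m=s'f_m$ for all $m$. That is, $cf_m=g_m\in R$. Take $a$ to be any non-zero $f_m$.
\end{proof}

\subsection{Orbits of central idempotents}

Let $E$ be the set of centrally primitive idempotents of $B$, and put $\ell=|E|$. By (N2), $S$ is prime if and only if $\ell=1$.

The set $E$ is a single $\sigma$-orbit. Otherwise, writing $\varepsilon$ for the sum of one orbit, $S\cap\varepsilon B$ and $S\cap(1-\varepsilon)B$ would be non-zero $\sigma$-ideals with zero product, contrary to Theorem \ref{thm: sigma-prime}. Consequently, for $e\in E$ and $i\in\mathbb{Z}$,
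\begin{equation}\label{eqn: orthogonal}
e\,\sigma^i(e)=0\quad\text{unless }\ell\mid i.
\end{equation}

\begin{propn}\label{propn: c}
If $\ell>1$, then there is a constant element $c\in B$ with $\sigma(c)=c$ and
\begin{equation}\label{eqn: inner}
\partial_1(b)=bc-c\,\sigma(b)\quad\text{for all }b\in B.
\end{equation}
\end{propn}

\begin{proof}
Let $e\in E$ and $b\in B$. Applying $\partial_1$ to $eb=be$ gives
$$e\,\partial_1(b)+\partial_1(e)\sigma(b)=b\,\partial_1(e)+\partial_1(b)\sigma(e).$$
Multiply by $e$, which kills the last term by \eqref{eqn: orthogonal}, and sum over $E$. We obtain \eqref{eqn: inner} with
$$c=\sum_{e\in E}e\,\partial_1(e).$$
As $\sigma$ permutes $E$ and commutes with $\partial_1$, we have $\sigma(c)=c$. Then \eqref{eqn: inner} gives $\partial_1(c)=0$.

Suppose that $c$ is not constant, and let $n\geq 1$ be least such that $d=\partial_n(c)\neq 0$. Applying $\partial_n$ to \eqref{eqn: inner}, and using \eqref{eqn: leibniz} and the minimality of $n$, we find
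\begin{align*}
\partial_n\partial_1(b)&=bd+\partial_n(b)c-c\,\sigma(\partial_n(b))-d\,\sigma^{n+1}(b)\\
&=\partial_1\partial_n(b)+bd-d\,\sigma^{n+1}(b).
\end{align*}
Since $\partial_1$ and $\partial_n$ commute, $bd=d\,\sigma^{n+1}(b)$ for all $b\in B$. Choose $e\in E$ with $ed\neq 0$. Taking $b=e$ and multiplying by $e$ gives $ed=e\,\sigma^{n+1}(e)\,d$, so $\ell\mid n+1$ by \eqref{eqn: orthogonal}.

On the other hand, $nd=\partial_{n-1}\partial_1(c)=0$. Non-zero central elements of the prime ring $R$ are regular, and hence are units of $B$. So $n=0$ in $R$, and the characteristic of $R$ is a prime $p$ dividing $n$.

Finally, $S\cap eB$ is a non-zero ideal of the semiprime ring $S$, so it contains elements $f,g$ with $fg\neq 0$. By compatibility, $\sigma^{p^j}-\id=(\sigma-\id)^{p^j}$ raises $v$ by at least $p^j$. Hence $f\,\sigma^{p^j}(g)\neq 0$ for large $j$. This element lies in $e\,\sigma^{p^j}(e)B$, so $\ell\mid p^j$ by \eqref{eqn: orthogonal}. As $\ell>1$, it follows that $p$ divides $\ell$, and therefore divides both $n+1$ and $n$. This contradiction shows that $c$ is constant.
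\end{proof}

\subsection{Outer automorphisms}

\begin{thm}\label{thm: obstruction}
If $S$ is not prime, then there is a unit $c\in Q(R)$ such that $\sigma(q)=c^{-1}qc$ for all $q\in Q(R)$, and $\delta(c)=1$.
\end{thm}

\begin{proof}
Take $c$ as in Proposition \ref{propn: c}. Since $\partial_1(R)=0$ and $\partial_1(x)=1$, equation \eqref{eqn: inner} gives
$$rc=c\,\sigma(r)\quad(r\in R)\qquad\text{and}\qquad xc-cx=1.$$
By the first relation, $\{a\in R: ca\in R\}$ is a two-sided ideal of $R$. It is non-zero by Lemma \ref{lem: constants}, so it contains a regular element $a$, and thus $c=(ca)a^{-1}\in Q(R)$.

The first relation passes to fractions, so $qc=c\,\sigma(q)$ for all $q\in Q(R)$. The second shows that $c\neq 0$. Hence $cQ(R)=Q(R)c$ is a non-zero ideal of the simple ring $Q(R)$, and $c$ is a unit. Lastly, the unique extension of $\delta$ to a $\sigma$-derivation of $Q(R)$ is given inside $B$ by $q\mapsto xq-\sigma(q)x$. So $\delta(c)=xc-cx=1$.
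\end{proof}

The next statement contains Theorem \ref{letter: JW}, and hence both \cite[Theorem E]{JW3} and its version \cite[Theorem 5.4.3]{JW3}.

\begin{thm}\label{thm: JW}
Let $(R,w)$ satisfy (filt), let $(\sigma,\delta)$ be a commuting skew derivation compatible with $w$, and let $Q=\widehat{Q}/N$ be a $\sigma$-standard completion of $Q(R)$. If $\sigma$ is not an inner automorphism of $Q$, then $R^+[[x;\sigma,\delta]]$ is prime.
\end{thm}

\begin{proof}
The assumptions include \eqref{H}. If the ring is not prime, then by Theorem \ref{thm: obstruction}, $\sigma$ agrees on $Q(R)$ with conjugation by a unit $c\in Q(R)$. Both maps are continuous on $\widehat{Q}$, in which $Q(R)$ is dense, so they agree on $\widehat{Q}$. Hence $\sigma$ acts on $Q$ as conjugation by $c+N$, a contradiction.
\end{proof}

The equation $\delta(c)=1$ was not needed above. It allows us to treat many inner automorphisms as well.

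\begin{cor}\label{cor: fixed t}
Assume \eqref{H}, and suppose that $\delta(r)=tr-\sigma(r)t$ for all $r\in R$, where $t\in Q(R)$ and $\sigma(t)=t$. Then $S$ is prime. In particular, taking $t=-1$, the ring $R^+[[x;\sigma,\sigma-\id]]$ is prime.
\end{cor}

\begin{proof}
If not, take $c$ as in Theorem \ref{thm: obstruction}. Then $\sigma(t)=t$ says that $t$ commutes with $c$. The formula for $\delta$ remains valid on $Q(R)$ by uniqueness of the extension, so $1=\delta(c)=tc-ct=0$, which is absurd.
\end{proof}

We end by showing that ``$\sigma$-prime'' cannot be replaced by ``prime'' in Theorem \ref{letter: sigma-prime}, even for a positive filtration satisfying (filt). In particular, the conjecture in the introduction to \cite{JW1}, that skew power series rings over prime rings are prime, requires an additional hypothesis.

\begin{ex}\label{ex: not prime}
Let $R'=M_p(\mathbb{F}_p((\pi)))$. Let $h=\mathrm{diag}(0,1,\dots,p-1)$, and let $c$ be the cyclic permutation matrix with $hc=c(h+1)$, so that $c^p=1$ and $h^p=h$. The elements $c^ih^j$ with $0\leq i,j<p$ form a basis of $R'$ over $\mathbb{F}_p((\pi))$, and these relations show that
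$$w\Big(\sum\lambda_{ij}c^ih^j\Big)=\min_{i,j}\{\mathrm{ord}_\pi(\lambda_{ij})-i-j\}$$
is a complete filtration. Put $\sigma(r)=c^{-1}rc$ and $\delta(r)=c^{-1}(hr-rh)$. This is a skew derivation, and it is commuting and compatible because
$$\sigma(c^ih^j)=c^i(h+1)^j\qquad\text{and}\qquad\delta(c^ih^j)=i\,c^{i-1}h^j.$$
The subring $R=\{r\in R':w(r)\geq 0\}$ is prime, as $R[\pi^{-1}]=R'$, and $\gr_w(R)$ is a finite module over the central subring $\mathbb{F}_p[\gr(\pi)]$. So $R$ satisfies both \eqref{H} and (filt).

In $(R')^+[[x;\sigma,\delta]]$, the element $y=cx-h$ commutes with $R'$, and hence with $x=c^{-1}(y+h)$, so it is central. From $xc=cx+1$ we obtain $c^nx^n=\prod_{i=0}^{n-1}(cx-i)$ by induction. Taking $n=p$ gives $x^p=(cx)^p-cx=y^p-y$. Therefore
$$\eta=y+x^p+x^{p^2}+x^{p^3}+\cdots$$
is central and satisfies $\eta^p=\eta$. The elements $\pi(\eta-\lambda)$, for $\lambda\in\mathbb{F}_p$, are then non-zero central elements of $R[[x;\sigma,\delta]]$ whose product is zero. So $R[[x;\sigma,\delta]]$ is not prime.
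\end{ex}

\end{document}
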